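# Polyhedral rigidity in $L_p$ without convexity or finiteness, and Misiewicz's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yaskin proved that a polyhedral norm on $\mathbb R^n$ which embeds in $L_p$ for some $3-n<p<1$ embeds in $L_1$. We prove this for non-convex star polyhedra and for convex bodies with countably many extreme points. We also replace the power $r^p$ by a general function of the norm, under a sharp growth condition. We then prove a local version valid for all symmetric convex bodies. In particular, Misiewicz's conjecture on positive definite functions of a norm holds for polyhedra in every dimension $n\ge3$. We show that it fails for general norms in every such dimension.

## 1. Known results and new results

Throughout, $n\ge3$, $L\subset\mathbb R^n$ is an origin-symmetric star body, and $N=\|\cdot\|_L$ is its Minkowski functional. We write $L\in\mathcal I_p$ if $(\mathbb R^n,N)$ embeds isometrically in $L_p$. For $-n<p\le0$ this is meant in the sense of [2, 3]. Put
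$$f_p(r)=-r^p/p\quad(p\neq0),\qquad f_0(r)=-\log r .$$
We use the following standard facts [1, 2, 3].

- **(F1)** If $L\in\mathcal I_p$ and $-n<p\le1$, the Fourier transform of $f_p(N)$ is a positive distribution on $\mathbb R^n\setminus\{0\}$.
- **(F2)** $\mathcal I_1\subset\mathcal I_p$ for $-n<p\le 1$. Every symmetric convex body belongs to $\mathcal I_{3-n}$.
- **(F3)** For integers $1\le k<n$, $\mathcal I_{-k}$ is the class of $k$-intersection bodies.
- **(F4)** If $L\in\mathcal I_q$ and $0<p\le q\le2$, then $e^{-N^p}$ is positive definite.

### Previous results

The strongest rigidity theorem I know is the following.

**Theorem (Yaskin [11]).** *If $L$ is a convex polytope and $L\in\mathcal I_p$ for some $3-n<p<1$, then $L^\circ$ is a zonotope. Equivalently, $L\in\mathcal I_1$.*

Let $\Phi(L)$ be the class of continuous $f:[0,\infty)\to\mathbb R$ for which $f(N)$ is positive definite. It is called *nontrivial* if it contains a non-constant function. Deciding when this happens is Eaton's problem; see [5].

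Misiewicz [7] conjectured that $\Phi(L)$ is nontrivial only if $L\in\mathcal I_p$ for some $0<p\le2$. To my knowledge this has remained open. Koldobsky [5] proved the weaker conclusion $L\in\mathcal I_0$. Together with Yaskin's theorem, this settles the case of convex polytopes for $n\ge4$. For $n=3$ it gives nothing, by (F2). Particular three-dimensional spaces were treated by Misiewicz [8] and Zastavnyi [12].

### New results

Call a locally bounded Borel function $f:(0,\infty)\to\mathbb R$ *admissible for $L$* if:

- $f$ is not almost everywhere constant;
- $|f(r)|\le C(r^{-a}+r)$ for some $0\le a<n$;
- the Fourier transform of $f(N)$ is positive on $\mathbb R^n\setminus\{0\}$.

Put $\omega_n(r)=r^{3-n}$ for $n\ge4$, and $\omega_3(r)=\log(1/r)$. Call $L$ a *star polyhedron* if $\mathbb R^n$ is a finite union of polyhedral cones on each of which $N$ is linear. Convexity is not assumed.

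**Theorem 1.** *Suppose that either*

*(a) $L$ is a star polyhedron, or*

*(b) $L$ is convex and has at most countably many extreme points.*

*Then the following are equivalent.*

1. *Some admissible $f$ satisfies $f(r)=o(\omega_n(r))$ as $r\to0$.*
2. *$L\in\mathcal I_p$ for some $p\in(3-n,1]$.*
3. *$\Phi(L)$ is nontrivial.*
4. *$N(x)=\sum_i|\langle x,v_i\rangle|$, where $\sum_i|v_i|<\infty$ and the sum is finite in case (a).*

Yaskin's theorem is the implication $2\Rightarrow4$ for convex polytopes. Theorem 1 extends it in three ways.

- Convexity becomes a conclusion. For example, for $n\ge5$ every star polyhedron that is an intersection body is convex and is the polar of a zonotope.
- Finitely many extreme points are replaced by countably many.
- Powers are replaced by general functions, up to the exact critical growth. In particular, Eaton's problem is solved for polyhedra in dimension three as well.

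The $o$ in condition 1 cannot be replaced by $O$ for any $n\ge 3$. Indeed, $\omega_n$ is admissible for the cube by (F1) and (F2), and the polar of the cube is not a zonotope.

The next theorem needs no global polyhedrality. Write $K^y$ for the face of $K$ exposed by $y$, and $h_P$ for the support function of $P$. A *generalized zonoid* is a convex set with support function $\int|\langle z,\theta\rangle|\,d\sigma(\theta)$, where $\sigma$ is a finite signed measure on the sphere.

**Theorem 2.** *Let $L$ be any origin-symmetric convex body and $K=L^\circ$. Let $E$ be a subspace of dimension $j\ge1$. Suppose that $K^y$ is a translate of a fixed set $P$ for all $y$ in a nonempty open subset of $E\setminus\{0\}$. Assume that $L\in\mathcal I_p$ for some $1-j<p\le1$, or that $\Phi(L)$ is nontrivial. Then:*

1. *$P-P$ is a generalized zonoid.*
2. *If $Q$ is the orthogonal projection of $P$ onto a two-dimensional subspace of $E^\perp$, the surface area measures of $Q$ and $-Q$ on the circle have the same singular part.*
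3. *If $P$ is a polytope, it is a zonotope.*

Thus, for convex $L\in\mathcal I_p$, **every polytopal exposed face of $L^\circ$ whose normal cone has dimension greater than $1-p$ is a zonotope.** The two-dimensional faces of a polytope have $j=n-2$, so Theorem 2 also contains Yaskin's theorem. The bound on $p$ is sharp for each $j$: the cube in $\mathbb R^{j+2}$ lies in $\mathcal I_{1-j}$, and its polar has triangular faces.

**Corollary.** *Let $N=N_0+N_1$, where $N_0$ is a norm differentiable off the origin and $N_1$ is a polyhedral norm. If $L\in\mathcal I_p$ for some $3-n<p\le1$, then $N_1$ embeds in $L_1$.*

*Proof.* Let $P$ be a two-dimensional face of the dual ball of $N_1$. On the relative interior of its normal cone, $K^y=\nabla N_0(y)+P$. By Theorem 2, $P$ is centrally symmetric. A polytope whose two-dimensional faces are all centrally symmetric is a zonotope [10, Theorem 3.5.2]. ∎

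Finally, we disprove Misiewicz's conjecture. So for $n=3$ there is no general implication that reduces condition 3 of Theorem 1 to Yaskin's hypothesis.

**Theorem 3.** *Let $k=\lfloor(n-1)/2\rfloor$ and $u(s)=|s|^{n-1}\log^{-4}(e/|s|)$ for $0<|s|\le 1$, with $u(0)=0$. For all sufficiently small $\varepsilon>0$, the formula*
$$N(x)^2=|x|^2\Big(1+(-1)^{k+1}\varepsilon\,u(x_n/|x|)\Big)$$
*defines a norm, of class $C^2$ off the origin, such that $\Phi(L)$ is nontrivial but $L\notin\mathcal I_p$ for all $0<p\le2$.*

**Sources of ideas.** The proof of Theorem 1 follows Yaskin's two-step scheme [11, Lemmas 2 and 4]. First, the jump of the gradient across a hyperplane gives a positive definite function. Second, that function cannot itself jump. Our proofs of both steps are different and do not use homogeneity of $f$. Lemma 3 is modelled on Lukács's theorem that conjugate Fourier sums grow logarithmically at a jump [6]. Integrating over parallel subspaces and examining the result at the origin is in the spirit of the derivative tests of Zastavnyi [12] and Koldobsky [4].

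## 2. Three lemmas

We use $\hat\varphi(\xi)=\int e^{-i\langle x,\xi\rangle}\varphi(x)\,dx$. A tempered function $T$ is *positive definite* if $\int T\varphi\ge0$ for every Schwartz function with $\hat\varphi\ge0$. Equivalently, $\int T\varphi=\int\hat\varphi\,d\tau$ for a positive tempered measure $\tau$. For continuous $T$ this is the usual notion. In Sections 2–4 we dilate $L$ so that $N(x)\ge|x|$.

Call an admissible $f$ *regular, with majorant $m$,* if $f\in C^1$, $m$ is non-increasing, and
$$0<-f'(r)\le m(r)<\infty\qquad(r>0).$$
If $L\in\mathcal I_p$ and $p\le1$, then $f_p$ is regular with $m(r)=r^{p-1}$.

**Lemma 1.** *Let $f$ be admissible. Then there is a regular admissible $\tilde f$, with majorant $m$, having the following properties. If $f$ is bounded near $0$, then $\int_0^1m<\infty$. If $f=o(\omega_n)$ at $0$, then*
$$\int_0^1m(r)r^{n-2}\,dr<\infty,\qquad \int_\varepsilon^1m(r)r^{n-3}\,dr=o\big(\log(1/\varepsilon)\big)\quad(\varepsilon\to0).\tag{1}$$

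*Proof.* Put $F=f(N)$ and $\mu=(2\pi)^{-n}|\xi|^2\hat F$. We first show that $\mu$ is a nonzero positive measure on all of $\mathbb R^n$.

Let $\varphi\ge0$ be a Schwartz function. Let $\beta\in C_c^\infty$ satisfy $0\le\beta\le1$ and $\beta=1$ near $0$. For $\delta\le 1$, the Fourier transform of $\varphi_\delta=|\xi|^2\beta(\xi/\delta)\varphi(\xi)$ is bounded by $C\delta^{n+2}(1+\delta|x|)^{-n-2}$. Hence $\langle\hat F,\varphi_\delta\rangle=O(\delta)$. Since $\langle\hat F,|\xi|^2\varphi-\varphi_\delta\rangle\ge0$, we get $\mu\ge0$. If $\mu=0$, then $F$ is an even harmonic function of at most linear growth. It is then constant, which is excluded.

Let $Z$ be a standard Gaussian vector and set
$$\tilde f(r)=\mathbb E f(rN(Z))=\mathbb EF(rZ).$$
This function obeys the same type of growth bound as $f$, because $\mathbb EN(Z)^{-a}<\infty$. The function $\tilde f(N(x))=\mathbb EF(N(Z)x)$ is an average of dilates of $F$, so its Fourier transform is positive off the origin. The density $\gamma_r$ of $rZ$ satisfies $\partial_r\gamma_r=r\Delta\gamma_r$. Therefore
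$$-\tilde f'(r)=rq(r),\qquad q(r)=\int e^{-r^2|\xi|^2/2}\,d\mu(\xi).$$
The function $q$ is positive and non-increasing, so
$$0<-\tilde f'(r)\le2\int_{r/2}^rq(s)\,ds\le\frac4r\big(\tilde f(r/2)-\tilde f(r)\big).$$
The right side is bounded by a constant $A$ for $r\ge1$. Thus $\tilde f$ is regular with majorant
$$m(r)=A+2\int_{\min(r/2,1)}^1q(s)\,ds.$$
By Fubini's theorem,
$$\int_\varepsilon^1m(r)\,dr\le A+4\int_{\varepsilon/2}^1sq(s)\,ds=A+4\big(\tilde f(\varepsilon/2)-\tilde f(1)\big).\tag{2}$$
If $f$ is bounded near $0$, so is $\tilde f$, and (2) gives $\int_0^1m<\infty$.

Suppose $f=o(\omega_n)$. For each $\eta>0$ we have $|f(r)|\le\eta\max(\omega_n(r),0)+C_\eta(1+r)$ for all $r$. Taking expectations gives $\tilde f=o(\omega_n)$. By (2) and monotonicity of $m$,
$$\int_\varepsilon^1m=o(\omega_n(\varepsilon)),\qquad m(r)\le\frac2r\int_{r/2}^1m=o(\omega_n(r)/r).$$
The second estimate gives the first part of (1), and also the second part when $n\ge4$. The first estimate is the second part of (1) when $n=3$. ∎

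Write $N'(y;z)$ for the one-sided derivative of $N$ at $y$ in direction $z$. If $L$ is convex or a star polyhedron, then $N$ is Lipschitz and all these derivatives exist.

**Lemma 2.** *Let $L$ be convex or a star polyhedron, and let $f$ be regular with majorant $m$. Let $E$ be a subspace of dimension $j$, $1\le j<n$, with $\int_0^1m(r)r^{j-1}dr<\infty$. Put $w(y)=-f'(N(y))>0$. For $\chi\in\mathcal S(E)$ define*
$$\Lambda_\chi(z)=\int_Ew(y)N'(y;z)\chi(y)\,dy,\qquad z\in E^\perp.$$
*If $\hat\chi\ge0$, then $\Lambda_\chi(z)+\Lambda_\chi(-z)\ge0$. Moreover, there is a linear $\ell:E^\perp\to\mathbb C$ such that $\exp(\ell-\Lambda_\chi)$ is continuous and positive definite.*

*Proof.* Put $F=f(N)$ and $\phi(z)=\int_EF(y+z)\chi(y)\,dy$. For $y\in E\setminus\{0\}$ and $z,z'\in E^\perp$ we have $N(y+z)\ge|y|$, and so
$$|F(y+z)-F(y+z')|\le Cm(|y|)\,|z-z'|.$$
Also $|f(r)|\le|f(1)|+m(r)$ for $r\le1$. Hence $\phi$ is well defined and Lipschitz. By dominated convergence,
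$$\Lambda_\chi(z)=\lim_{t\downarrow0}\frac{\phi(0)-\phi(tz)}t .$$
In particular $\Lambda_\chi$ is Lipschitz.

With $\beta$ as in Lemma 1, write $F=F_0+F_1$, where $\hat F_0=\beta\hat F$. Then $F_0$ is smooth, with all derivatives $O(1+|x|)$, and $F_1$ is positive definite. Write $\phi=\phi_0+\phi_1$ accordingly. The function $\phi_0$ is smooth. Testing $F_1$ against products $\chi(y)\varphi(z)$ with $\hat\varphi\ge0$ shows that the continuous function $\phi_1$ is positive definite.

With $\ell=-d\phi_0(0)$ we obtain
$$\Lambda_\chi(z)-\ell(z)=\lim_{t\downarrow0}\frac{\phi_1(0)-\phi_1(tz)}t.$$
The first assertion follows from $\phi_1(tz)+\phi_1(-tz)\le2\phi_1(0)$. The second follows because each function $e^{-\phi_1(0)/t}\exp(\phi_1(tz)/t)$ is positive definite, and pointwise limits preserve this property. ∎

**Lemma 3.** *Let $m\ge0$ be non-increasing and satisfy (1). Let $T$ be positive definite on $\mathbb R^{n-2}\times\mathbb R$, with $|T(x)|\le Cm(|x|)$. Let $U$ be a ball centred at $(y_0,0)$, and let $w$ be positive and continuous on $U$. If $T(y,t)=a_\pm w(y,t)$ almost everywhere on $U\cap\{\pm t>0\}$, then $a_+=a_-$.*

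*Proof.* Changing $T$ on a null set, assume the equality holds everywhere on the two open half-balls. Choose a nonzero $\chi_0\in C_c^\infty(\mathbb R^{n-2})$ with $\chi_0\ge0$ and $\hat\chi_0\ge0$. Take its support inside a ball about $0$ of radius less than $1$ and less than half the radius of $U$. For $t\ne0$ set
$$v_0(t)=\int T(y,t)\chi_0(y)\,dy,\qquad v(t)=\int T(y,t)\chi_0(y-y_0)\,dy.$$
The function $v$ is bounded, and
$$\lim_{t\downarrow0}\big(v(t)-v(-t)\big)=J:=(a_+-a_-)\int w(y,0)\chi_0(y-y_0)\,dy.$$
The function $v_0$ is bounded away from $t=0$. As $t\to0$, monotonicity of $m$ and (1) give
$$|v_0(t)|\le C\int_0^1m(\max(r,|t|))\,r^{n-3}dr\le C'\int_{|t|/2}^1m(r)r^{n-3}dr=o\big(\log(1/|t|)\big).\tag{3}$$

For $0<\varepsilon<1$ consider the odd Schwartz function
$$\kappa_\varepsilon(t)=\frac{e^{-t^2/2}-e^{-t^2/(2\varepsilon^2)}}t .$$
Differentiating its Fourier transform shows that
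$$\hat\kappa_\varepsilon(\zeta)=-i\sqrt{2\pi}\int_{\varepsilon\zeta}^\zeta e^{-s^2/2}ds,\qquad\text{so}\qquad|\hat\kappa_\varepsilon(\zeta)|\le\pi e^{-\varepsilon^2\zeta^2/2}.$$
Let $\tau$ be the positive measure associated with $T$. Translating $\chi_0$ does not change the modulus of its Fourier transform. Hence
$$\Big|\int v\kappa_\varepsilon\Big|\le\pi\int\hat\chi_0(\eta)e^{-\varepsilon^2\zeta^2/2}\,d\tau(\eta,\zeta)=\pi\int v_0(\varepsilon t)\frac{e^{-t^2/2}}{\sqrt{2\pi}}\,dt.$$
By (3), for each $\delta>0$ we have $|v_0(t)|\le\delta\log^+(1/|t|)+C_\delta$. So the right side is $o(\log(1/\varepsilon))$.

On the other hand, $\kappa_\varepsilon\ge0$ on $(0,\infty)$, and $\int_0^\infty\kappa_\varepsilon=\log(1/\varepsilon)$ by Frullani's formula. For each $\delta>0$, the integral $\int_\delta^\infty\kappa_\varepsilon$ is bounded uniformly in $\varepsilon$. Therefore
$$\int v\kappa_\varepsilon=\int_0^\infty\big(v(t)-v(-t)\big)\kappa_\varepsilon(t)\,dt=(J+o(1))\log(1/\varepsilon).$$
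Thus $J=0$. ∎

## 3. Proof of Theorem 1

Condition 4 implies 2 with $p=1$, and it implies 3 with $f(r)=e^{-r}$. Condition 2 implies 1 by (F1). Condition 3 implies 1 because continuous positive definite functions are bounded.

It remains to prove $1\Rightarrow4$. By Lemma 1 we may assume that $f$ is regular, with a majorant satisfying (1). Put $w=-f'(N)$. All hyperplanes below pass through the origin.

**Step 1: the cones.** In both cases, $\mathbb R^n$ is a countable union of polyhedral cones $C_i$ on which $N$ is linear. In case (a) the union is finite by definition.

In case (b), each $x\in\partial L$ lies in an exposed face of $L$. By Minkowski's theorem, $x$ is a convex combination of finitely many extreme points of $L$ lying in that face. The norm is linear on the cone they generate, and there are only countably many such cones.

Let $\mathcal H$ be a countable family of hyperplanes covering the boundaries of all the $C_i$, chosen finite in case (a). Then $N$ is linear near every point outside $\bigcup\mathcal H$. For $H\in\mathcal H$ with unit normal $g_H$, define the bounded Borel function
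$$\lambda_H(y)=N'(y;g_H)+N'(y;-g_H),\qquad y\in H.$$
We claim there is a relatively open set $\Omega_H\subset H$ such that $H\setminus\Omega_H$ is covered by countably many hyperplanes of $H$, the function $\lambda_H$ is locally constant on $\Omega_H$, and
$$N'(y;z)+N'(y;-z)=\lambda_H(y)\,|\langle z,g_H\rangle|\qquad(y\in\Omega_H,\ z\in\mathbb R^n).\tag{4}$$

In case (a), obtain $\Omega_H$ by removing from $H$ the other members of $\mathcal H$. Near a point of $\Omega_H$, the function $N$ is linear on each side of $H$. So it is a linear function plus a constant multiple of $|\langle\cdot,g_H\rangle|$, and the claim follows.

In case (b), let $\Omega_H$ be the union of the interiors, taken in $H$, of the cones $C_i\cap H$. Its complement in $H$ lies in the union of their boundaries. Suppose $y$ is interior to $C_i\cap H$, and let $v\in K^y$, where $K=L^\circ$. On $C_i\cap H$, the function $N-\langle v,\cdot\rangle$ is linear, nonnegative and zero at $y$. Hence it vanishes identically there.

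It follows that $K^y$ is the same for all such $y$, and that its projection onto $H$ is one point. So $K^y$ is a fixed, possibly degenerate, segment parallel to $g_H$. Since $N'(y;\cdot)=h_{K^y}$, the claim follows.

**Step 2: $\lambda_H$ is a nonnegative constant on $\Omega_H$.** Apply Lemma 2 with $E=H$ and $z=g_H$. It shows that $T=w\lambda_H$ is positive definite on $H$. Also $|T(y)|\le Cm(|y|)$.

Let $S$ be the set of points of $H\setminus\{0\}$ having no neighbourhood in $H$ on which $\lambda_H$ is almost everywhere constant. The set $S$ is closed in $H\setminus\{0\}$ and disjoint from $\Omega_H$.

Suppose $S\ne\emptyset$. Then $S$ is a locally compact space covered by countably many hyperplanes of $H$. By Baire's theorem, there are a hyperplane $E_0$ of $H$ and an open ball $U\subset H\setminus\{0\}$, centred at some $y_0\in S$, such that $S\cap U\subset E_0$.

Each of the two components of $U\setminus E_0$ is connected and misses $S$. So $\lambda_H$ is almost everywhere constant on each of them. By Lemma 3 the two constants agree. This contradicts $y_0\in S$.

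Thus $S=\emptyset$. Since $\dim H\ge2$, the set $H\setminus\{0\}$ is connected. Hence $\lambda_H$ equals a constant $c_H$ almost everywhere, and therefore everywhere on $\Omega_H$. Testing $T=c_Hw$ against a Gaussian gives $c_H\ge0$.

**Step 3: recovering $N$.** Let $\Sigma$ be the union of all the sets $H\setminus\Omega_H$ and all intersections of two distinct members of $\mathcal H$. It is covered by countably many subspaces of codimension two.

Fix $z\notin\bigcup\mathcal H$, and choose $x$ outside the null set $\Sigma+\mathbb Rz$. The line $x+\mathbb Rz$ meets each $H\in\mathcal H$ once, at a point of $\Omega_H$. These points are distinct.

The function $\psi(t)=N(x+tz)$ is Lipschitz. It is either convex or piecewise affine with finitely many pieces. So $\psi''$ is a finite measure. Its support lies in the countable set of crossing times, and by (4) its atoms are $c_H|\langle z,g_H\rangle|$. Its total mass is $\psi'(+\infty)-\psi'(-\infty)=2N(z)$. Hence
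$$N(z)=\frac12\sum_{H\in\mathcal H}c_H|\langle z,g_H\rangle|$$
for almost every $z$. Integrating over the unit ball gives $\sum c_H<\infty$. Both sides are therefore continuous, and the identity holds everywhere. This is condition 4. ∎

## 4. Proof of Theorem 2

We use two classical theorems.

- **Stable laws of index one** [9, Theorem 14.10]. Suppose $\Lambda$ is continuous and positively homogeneous of degree one on a Euclidean space, and $e^{-\Lambda}$ is positive definite. Then, for some finite positive measure $\sigma$ on the unit sphere and some vector $b$,
$$\Lambda(z)=\int\Big(|\langle z,\theta\rangle|+\frac{2i}\pi\langle z,\theta\rangle\log|\langle z,\theta\rangle|\Big)d\sigma(\theta)+i\langle b,z\rangle.$$
- **The F. and M. Riesz theorem.** A complex measure on the circle whose Fourier coefficients vanish at all sufficiently large positive indices is absolutely continuous.

Let $U\subset E\setminus\{0\}$ be the open set in the statement. The convex function $N|_E$ is differentiable at some $y\in U$, and there $K^y$ projects to a single point of $E$. After a translation we may therefore assume $P\subset E^\perp$. If $j=n$ there is nothing to prove, so let $j<n$.

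Under either hypothesis there is a regular $f$ with $\int_0^1m(r)r^{j-1}dr<\infty$. In the first case take $f_p$. In the second use Lemma 1. So Lemma 2 applies.

Fix $y_0\in U$. Choose a nonzero $\chi_0\in C_c^\infty(E)$ with $\chi_0\ge0$ and $\hat\chi_0\ge0$, such that $\chi=\chi_0(\cdot-y_0)$ is supported in $U$. For $y\in U$, the function $N'(y;\cdot)=h_{K^y}$ differs from $h_P$ by a linear function. Hence
$$\Lambda_\chi=c\,h_P+\text{a linear function},\qquad c=\int_Ew\chi>0.$$
Writing $\alpha=\langle y_0,\eta\rangle$, we have
$$\hat\chi(\eta)=e^{-i\alpha}\hat\chi_0(\eta)=\big[(1+\cos\alpha)-i(1+\sin\alpha)-(1-i)\big]\hat\chi_0(\eta).$$
So $\chi$ is a linear combination of three Schwartz functions with nonnegative Fourier transforms.

Let $W\subset E^\perp$ be any nonzero subspace. Apply Lemma 2 to each of the three functions, restrict to $W$, and use the representation of stable laws. Forming the linear combination and taking real parts gives
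$$h_P(z)=\int|\langle z,\theta\rangle|\,d\sigma_1(\theta)+\int\langle z,\theta\rangle\log|\langle z,\theta\rangle|\,d\sigma_2(\theta)+\langle b,z\rangle\qquad(z\in W),\tag{5}$$
where $\sigma_1,\sigma_2$ are finite real measures on the unit sphere of $W$.

**Assertion 1.** Take $W=E^\perp$ and add (5) at $z$ and at $-z$.

**Assertion 2.** Let $\dim W=2$ and put $h(\alpha)=h_P(\cos\alpha,\sin\alpha)$. The surface area measure of $Q$ is $h''+h$. Thus the difference of the measures of $Q$ and $-Q$ is the real measure
$$\rho=d''+d,\qquad d(\alpha)=h(\alpha)-h(\alpha+\pi).$$
By (5), $d$ equals $\kappa*\sigma$ plus a combination of $\cos\alpha$ and $\sin\alpha$. Here $\kappa(\alpha)=\sin\alpha\,\log|\sin\alpha|$, the measure $\sigma$ is real, and convolution is normalized so that Fourier coefficients multiply. Since $\kappa(\alpha+\pi)=-\kappa(\alpha)$, we may assume that $\sigma$ also changes sign under translation by $\pi$. Then the Fourier coefficients of $\rho$ and $\sigma$ vanish at even indices.

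As distributions,
$$\kappa''+\kappa=\mathrm{p.v.}\frac1{\sin\alpha}-2\sin\alpha.$$
For odd $l\ge3$, the $l$-th Fourier coefficient of the right side is
$$-\frac i{2\pi}\int_0^{2\pi}\frac{\sin l\alpha}{\sin\alpha}\,d\alpha=-i.$$
Hence $\hat\rho(l)=-i\hat\sigma(l)$ for all $l\ge2$. By the F. and M. Riesz theorem, $\rho+i\sigma$ is absolutely continuous. So is its real part $\rho$.

**Assertion 3.** We may assume $\dim P\ge2$. If $P$ is a polytope, then $\rho$ is also purely atomic, so $\rho=0$. Thus $h_P(z)-h_P(-z)$ is linear on every two-dimensional subspace of $E^\perp$, and hence on $E^\perp$. Formula (5) with $W=E^\perp$ becomes
$$h_P(z)=\int|\langle z,\theta\rangle|\,d\sigma_1(\theta)+\text{a linear function}.$$
Taking the one-sided derivative at any $v\in E^\perp$ gives
$$h_{P^v}(z)=\int_{v^\perp}|\langle z,\theta\rangle|\,d\sigma_1(\theta)+\text{a linear function}.$$
So $P$ and all its faces are centrally symmetric. By [10, Theorem 3.5.2], $P$ is a zonotope. ∎

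## 5. Proof of Theorem 3

Write $\varsigma=(-1)^{k+1}$ and assume $\varepsilon\le1/2$. We have $0\le u\le1$, and $u\in C^2[-1,1]$ because $n\ge3$. As $\varepsilon\to0$, $N$ tends to $|x|$ in $C^2$ near the unit sphere. So for small $\varepsilon$ its Hessian is positive definite on tangent directions, and $N$ is a norm.

### The class $\Phi(L)$ is nontrivial

Put $G(x)=e^{-N(x)^2}-e^{-|x|^2}$. We claim that
$$\sup_{|\theta|=1}\int_0^\infty|\hat G(\rho\theta)|\,\rho^{n-1}(1+\log^2\rho)\,d\rho\le C\varepsilon.\tag{6}$$
In this subsection, constants do not depend on $\varepsilon$.

With $r=|x|$ and $s=x_n/|x|$,
$$G=-\varsigma\varepsilon r^2u(s)\int_0^1e^{-r^2(1+t\varsigma\varepsilon u(s))}\,dt.$$
Choose a smooth $\vartheta$, supported in $1/2\le|s|\le2$, with $\sum_{l\ge0}\vartheta(2^ls)=1$ for $0<|s|\le1$. Put $G_l=G\,\vartheta(2^ls)$. On the support of $\vartheta(2^ls)$,
$$|u^{(i)}(s)|\le C_i\,2^{l(i-n+1)}(1+l)^{-4}.$$
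For multi-indices $|\alpha|\le n+1$, the chain rule therefore gives
$$|\partial^\alpha G_l(x)|\le C\varepsilon\,2^{l(|\alpha|-n+1)}(1+l)^{-4}\,|x|^{2-|\alpha|}e^{-|x|^2/4}.$$
These derivatives are integrable at the origin. They are also the distributional derivatives, because the boundary terms on $|x|=r$ are $O(r)$.

The support of $G_l$ lies in a cone of solid angle $O(2^{-l})$. Hence
$$\|\partial^\alpha G_l\|_1\le C\varepsilon\,2^{l(|\alpha|-n)}(1+l)^{-4},$$
and so
$$|\hat G_l(\xi)|\le C\varepsilon(1+l)^{-4}\,2^{-ln}(1+2^{-l}|\xi|)^{-n-1}.$$
Thus $G_l$ contributes at most $C\varepsilon(1+l)^{-2}$ to the integral in (6). Summing over $l$ proves (6).

By Fourier inversion, $e^{-N(x)^2}=\int e^{i\langle x,\xi\rangle}q(\xi)\,d\xi$ with $q=q_0+q_1$. Here $q_0$ is a fixed radial Gaussian density, and $q_1=(2\pi)^{-n}\hat G$ is real and integrable. Define
$$g(a)=\frac1{1+a^2},\qquad f(r)=\int_{\mathbb R}\exp(-e^{2b}r^2)\,g(b)\,db.$$
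The function $f$ is continuous on $[0,\infty)$ and strictly decreasing. By Fubini's theorem, $f(N(x))=\int e^{i\langle x,\xi\rangle}R(\xi)\,d\xi$, where
$$R(\xi)=\int_{\mathbb R} e^{-nb}q(e^{-b}\xi)g(b)\,db$$
is integrable. For $|\theta|=1$, the substitution $\rho=e^{a-b}$ gives
$$e^{na}R(e^a\theta)=\int_0^\infty q(\rho\theta)\,\rho^{n-1}g(a-\log\rho)\,d\rho.$$
Now use the elementary inequalities
$$\frac{g(a)}{2(1+b^2)}\le g(a-b)\le2(1+b^2)g(a).$$
The contribution of $q_0$ is at least $c\,g(a)$, with $c>0$. By (6), the contribution of $q_1$ is at most $C\varepsilon g(a)$ in absolute value. So $R>0$ for small $\varepsilon$, and $f\in\Phi(L)$.

### There is no embedding in $L_p$ for $0<p\le2$

Fix $\varepsilon$. Constants may now depend on $\varepsilon$ and $p$. By (F4), it suffices to show that $e^{-N^p}$ is not positive definite for $0<p<1$. Suppose that it is, and put
$$\phi(t)=\int_{\mathbb R^{n-1}}e^{-N(y,t)^p}dy,\qquad\phi_0(t)=\int_{\mathbb R^{n-1}}e^{-|(y,t)|^p}dy.$$
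The function $\phi$ is even and continuous. Its Fourier transform is the restriction of $\widehat{e^{-N^p}}\ge0$ to the last axis. Hence $\phi(t)=\int\cos(t\zeta)\,d\nu(\zeta)$ for a finite positive measure $\nu$.

We use the following standard fact about such functions. If $\Pi$ is an even polynomial of degree at most $2k$, then
$$\phi(t)=\Pi(t)+o(t^{2k})\ \text{ as }t\to0\quad\Longrightarrow\quad\varsigma\,(\phi-\Pi)\ge0.\tag{7}$$
To see this, put
$$r_i(s)=(-1)^{i+1}\Big(\cos s-\sum_{l=0}^i\frac{(-1)^ls^{2l}}{(2l)!}\Big).$$
Then $0\le r_i(s)\le s^{2i+2}/(2i+2)!$, and $r_i$ is asymptotic to this upper bound at $0$. By induction on $i$, Fatou's lemma and dominated convergence show that $\nu$ has a finite moment of order $2k$ and that $\Pi$ is the Taylor polynomial of $\phi$. Hence $\varsigma(\phi-\Pi)(t)=\int r_k(t\zeta)\,d\nu(\zeta)\ge0$.

Next we show that, for some even polynomial $\Pi$ of degree at most $2k$,
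$$\phi_0(t)=\Pi(t)+O(|t|^{n-1+p}).\tag{8}$$
Let $\psi(s)=e^{-s^{p/2}}$. For $i\ge1$ we have $|\psi^{(i)}(s)|\le C_is^{p/2-i}$, and all derivatives decay rapidly at infinity. Note that $2k<n-1+p<2k+2$. So we may define
$$\Pi(t)=\sum_{i=0}^k\frac{t^{2i}}{i!}\int_{\mathbb R^{n-1}}\psi^{(i)}(|y|^2)\,dy.$$
On $|y|\ge|t|$, the Taylor remainder of $\psi(|y|^2+t^2)$ is at most $Ct^{2k+2}|y|^{p-2k-2}$ in absolute value. On $|y|\le|t|$, it is at most $|t|^p+C\sum_{i=1}^kt^{2i}|y|^{p-2i}$. Both bounds integrate to $O(|t|^{n-1+p})$, which proves (8).

Finally, put $D(t)=\varsigma(\phi_0(t)-\phi(t))$. With $x=(y,t)$, the mean value theorem gives
$$c\,|x|^pe^{-2|x|^p}u(t/|x|)\le\varsigma\big(e^{-|x|^p}-e^{-N(x)^p}\big)\le C|x|^pe^{-|x|^p/2}u(t/|x|).$$
After division by $|t|^{n-1}$, the upper bound tends to $0$ as $t\to0$, for each $y\ne0$. It is dominated by the integrable function $C|y|^{p-n+1}e^{-|y|^p/2}$. So $D(t)=o(|t|^{n-1})$. Integrating the lower bound over $1\le|y|\le2$ gives, for small $t$,
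$$D(t)\ge c|t|^{n-1}\log^{-4}(1/|t|).$$

Since $2k\le n-1$, we have $\phi=\Pi+o(t^{2k})$. But by (8), for small $t\neq0$,
$$\varsigma\big(\phi(t)-\Pi(t)\big)\le C|t|^{n-1+p}-c|t|^{n-1}\log^{-4}(1/|t|)<0.$$
This contradicts (7). ∎

## References

1. J. Bretagnolle, D. Dacunha-Castelle and J.-L. Krivine, *Lois stables et espaces $L^p$*, Ann. Inst. H. Poincaré Probab. Statist. 2 (1966), 231–259.
2. N. J. Kalton, A. Koldobsky, V. Yaskin and M. Yaskina, *The geometry of $L_0$*, Canad. J. Math. 59 (2007), 1029–1049.
3. A. Koldobsky, *Fourier Analysis in Convex Geometry*, Amer. Math. Soc., 2005.
4. A. Koldobsky, *Second derivative test for intersection bodies*, Adv. Math. 136 (1998), 15–25.
5. A. Koldobsky, *Positive definite functions and multidimensional versions of random variables*, arXiv:0903.1433.
6. F. Lukács, *Über die Bestimmung des Sprunges einer Funktion aus ihrer Fourierreihe*, J. Reine Angew. Math. 150 (1920), 107–112.
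7. J. Misiewicz, *On norm dependent positive definite functions*, Bull. Acad. Sci. Georgian SSR 130 (1988), 253–256.
8. J. Misiewicz, *Positive definite functions on $\ell_\infty$*, Statist. Probab. Lett. 8 (1989), 255–260.
9. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge Univ. Press, 1999.
10. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge Univ. Press, 2014.
11. V. Yaskin, *Polyhedral subspaces of $L_p$ and polars of zonotopes*, arXiv preprint, August 2026.
12. V. P. Zastavnyi, *Positive definite functions depending on the norm*, Russian J. Math. Phys. 1 (1993), 511–522.
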